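\documentclass[12pt,leqno]{article}

\usepackage[a4paper,margin=20mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,dsfont,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\real}{\mathds{R}}
\newcommand{\integer}{\mathds{Z}}
\newcommand{\Ee}{\mathds{E}}
\newcommand{\Pp}{\mathds{P}}
\newcommand{\I}{\mathds{1}}
\newcommand{\Wa}{\mathds{W}}
\newcommand{\dup}{\mathrm{d}}
\newcommand{\eup}{\mathrm{e}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\side}{side}

\begin{document}

\title{\bfseries A short proof of Wasserstein convergence rates for the empirical measures of an ergodic Markov process}
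\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schilling, Wang, Wu and Zhu estimated the $p$-Wasserstein distance between the empirical measures of a Markov process on $\real^d$ and its invariant law, in the mean and almost surely. We derive all four of their main theorems from one maximal inequality, which has a short and self-contained proof. No concentration inequality is needed, no parameter is optimized, and all values of $p$, $d$ and the moment exponent are treated together. Under each of their assumptions, the argument gives the rate known for independent samples, up to logarithms.
\end{abstract}

\section{Introduction and main results}\label{sec-intro}

How well does one long trajectory of an ergodic process approximate the invariant law? We consider this question when the error is measured by optimal transport.

For $p>0$ and probability measures $\nu_0,\nu_1$ on $\real^d$, put
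\[
	\Tcal_p(\nu_0,\nu_1):=\inf_\pi\int|x-y|^p\,\pi(\dup x,\dup y),
\]
where $\pi$ runs through the couplings of $\nu_0$ and $\nu_1$. The Wasserstein distance $\Wa_p:=\Tcal_p^{\min\{1,1/p\}}$ satisfies the triangle inequality \cite[Theorem 7.3]{V}.

Throughout, $(X_t)_{t\ge0}$ is a time-homogeneous process on $\real^d$, Markov and progressively measurable for a filtration $(\Fcal_t)_{t\ge0}$, and $\mu$ is an invariant probability measure. The transition operators $P_t$ form a strongly continuous contraction semigroup on $L^2(\mu)$, with generator $(\Lcal,\mathscr D(\Lcal))$. We want to bound $\Tcal_p(\mu_T,\mu)$, where
\[
	\mu_T:=\frac1T\int_0^T\delta_{X_t}\,\dup t .
\]

For independent samples, Fournier and Guillin \cite{FG}, building on \cite{DSS}, obtained the rates under a moment condition by comparing the masses of cubes at all scales. For Markov processes, there is an analytic approach, see Wang \cite{W}, and an approach by mollification, see Chassagneux and Pag\`es \cite{CP}. Our starting point is the paper of Schilling, Wang, Wu and Zhu \cite{SWWZ}. They combine the transport lemma of \cite{FG} with mollification and with Bernstein inequalities, such as the one of Huang and Li \cite{HL}. This gives three theorems in the mean, one for each of the assumptions \textbf{(H1)}--\textbf{(H3)} below, and an almost sure theorem. The proofs in the mean distinguish many ranges of the parameters. The almost sure proof also needs a spatial net, a truncation and a weighted union bound.

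Among later works, the closest is that of Pag\`es and Panloup \cite{PP}. Starting from the same transport lemma, they put the method of \cite{FG} into an abstract form that covers non-stationary and non-Markovian processes, leaving aside the critical moment exponents. Moreover, the variance of time averages is known to be controlled by \textbf{(H2)}: see Chatterjee \cite{C} for chains and Xu \cite{X} for continuous time. Together these results already lead to the exponent $a$ below in the mean under \textbf{(H2)}, and we make no claim of priority for the rates under that assumption. See also Zhu \cite{Z} for a resolvent approach to Bernstein inequalities.

The purpose of this note is to give one elementary proof of all four theorems of \cite{SWWZ}, critical cases included. It rests on the following points.
\begin{itemize}
\item The assumptions are used only to bound $\int_0^tP_sg\,\dup s$ in $L^2(\mu)$. Doob's inequality then controls all times $t\le T$ simultaneously, so the almost sure result follows from the bound in the mean.
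\item Under \textbf{(H1)}, the Lipschitz constant of $g$ enters this bound only through its logarithm. We can therefore smooth at a scale so small that the error is negligible, and nothing has to be balanced.
\item The series that remains is comparable to the tail of a sum of three exponential random variables. This evaluates it for all parameters at once.
\end{itemize}
The transport estimate is proved as well; a centred triadic grid lets us do this directly on $\real^d$. Several ingredients have precedents. A logarithmic loss for contractive chains appears, through Fourier series and H\"older norms, in the bounds of Kloeckner \cite{K} and Riekert \cite{R} for $\Wa_1$ and other dual distances. Dedecker and Merlev\`ede \cite{DM} use the maximal functional in \eqref{main} to get almost sure rates for independent samples. Further credits accompany the lemmas.

\begin{notation}
We write $\Pp^\mu$ and $\Ee^\mu$ when $X_0$ has law $\mu$. Further, $\nu(f):=\int f\,\dup\nu$, $x_+:=\max\{x,0\}$, $[f]_{\Lip}$ is the Lipschitz constant of $f$, and $\|\cdot\|_2$ is the norm of $L^2(\mu)$ or of $L^2(\Pp^\mu)$. Constants hidden in $\les$ depend only on $p,q,d$, a bound for the $q$-th moment, and the constants in the assumption in force.
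\end{notation}

Here are the three assumptions of \cite{SWWZ}. In each of them, $\lambda>0$ is a constant.
\begin{enumerate}
\item[\textbf{(H1)}] (Contractivity in $\Wa_1$) For some $C\ge1$, all probability measures $\nu$ and all $t\ge0$,
\[
	\Wa_1(\nu P_t,\mu)\le C\eup^{-\lambda t}\,\Wa_1(\nu,\mu).
\]
\item[\textbf{(H2)}] (Iterated Poincar\'e inequality) $\|\Lcal h\|_2\ge\lambda\|h\|_2$ whenever $h\in\mathscr D(\Lcal)$ and $\mu(h)=0$.
\item[\textbf{(H3)}] (Coercivity) $-\mu(h\,\Lcal h)\ge\lambda\|h\|_2^2$ whenever $h\in\mathscr D(\Lcal)$ and $\mu(h)=0$.
\end{enumerate}
For $q>p>0$, let
\begin{equation}\label{def-a}
	a:=\min\Big\{1-\frac pq,\ \frac pd,\ \frac12\Big\},
\end{equation}
and let $m\in\{1,2,3\}$ count how many of these three numbers equal $a$. For $T\ge2$, set
\[
	r(T):=K_T\,T^{-a}(\log T)^{m-1},\qquad
	K_T:=\begin{cases}\log T&\text{under \textbf{(H1)}},\\ 1&\text{under \textbf{(H2)} or \textbf{(H3)}}.\end{cases}
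\]

\begin{theorem}\label{thm-mean}
Let $q>p>0$ and $\mu(|\cdot|^q)<\infty$. Suppose that one of \textbf{\upshape(H1)}--\textbf{\upshape(H3)} holds, with $q\ge1$ in the case of \textbf{\upshape(H1)}. Then, for all $T\ge2$,
\begin{equation}\label{main}
	\Ee^\mu\big[\Tcal_p(\mu_T,\mu)\big]\le\Ee^\mu\Big[\sup_{0<t\le T}\frac tT\,\Tcal_p(\mu_t,\mu)\Big]\les r(T).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm-as}
In the setting of Theorem~\ref{thm-mean}, for every $\eta>1$,
\[
	\lim_{T\to\infty}\frac{\Tcal_p(\mu_T,\mu)}{r(T)(\log T)^\eta}=0\qquad\Pp^\mu\text{-almost surely}.
\]
\end{theorem}

Comparing exponents gives Theorems 1.1--1.4 of \cite{SWWZ}, in this order.

\begin{corollary}\label{cor}
Let $q>p>0$, $\mu(|\cdot|^q)<\infty$, $T\ge2$ and $\zeta:=\max\{q/(q-p),\,d/p\}$.
\begin{enumerate}[\upshape(i)]
\item If \textbf{\upshape(H1)} holds and $q>1$, then $\Ee^\mu[\Tcal_p(\mu_T,\mu)]\les T^{-p/(2\zeta p+1)}$.
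\item If \textbf{\upshape(H2)} holds, then $\Ee^\mu[\Tcal_p(\mu_T,\mu)]\les T^{-\frac23(1-\max\{1/4,\,1-p/d,\,p/q\})}$.
\item If \textbf{\upshape(H3)} holds and $\gamma:=\max\{1/2,\,1-p/d\}$, then
\[
	\Ee^\mu[\Tcal_p(\mu_T,\mu)]\les T^{-(1-\max\{\gamma,\,p/q\})}(\log T)^{\I_{\{\gamma q=p\}}+\I_{\{p=d/2\}}}.
\]
\item Let $\theta:=2p/(3p+4d)$ under \textbf{\upshape(H2)}, or $\theta:=p/(p+2d)$ under \textbf{\upshape(H3)}. Then, $\Pp^\mu$-almost surely as $T\to\infty$,
\[
	\Tcal_p(\mu_T,\mu)=o(T^{-b}),\qquad b:=\min\Big\{\frac p{2(p+d)},\ \theta\Big(1-\frac pq\Big)\Big\}.
\]
\end{enumerate}
\end{corollary}

The versions of (i), (ii) and (iv) in \cite{SWWZ} allow additional logarithmic factors. The exponent $b$ is written there by cases: the first term of the minimum applies exactly when $p+d\le q/4$ under \textbf{(H2)}, and when $p+d\le q/2$ under \textbf{(H3)}. As in \cite[Section 4]{SWWZ}, almost sure statements refer to $\Pp^\mu$. They carry over to every initial law that is absolutely continuous with respect to $\mu$.

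Section~\ref{sec-pre} contains the estimates for time averages and for $\Tcal_p$. The two theorems are proved in Sections~\ref{sec-mean} and~\ref{sec-as}. In Section~\ref{sec-ex} we check Corollary~\ref{cor} and look at an example.

\section{Preliminaries}\label{sec-pre}

\subsection{Time averages under (H1)--(H3)}

The first lemma is a simple instance of martingale approximation, which goes back to Gordin \cite{G}. Peligrad and Utev \cite{PU} prove a more general inequality for stationary sequences.

\begin{lemma}\label{lem-doob}
Let $g$ be bounded and measurable, $S_t:=\int_0^tg(X_s)\,\dup s$ and $h_t:=\int_0^tP_sg\,\dup s$. If $\|g\|_2\le H$ and $\|h_t\|_2\le H$ for all $t\ge0$, then
\[
	\Big\|\sup_{t\le T}|S_t|\Big\|_2\le6H\sqrt T,\qquad T\ge1.
\]
\end{lemma}

\begin{proof}
The Markov property gives $\Ee^\mu[S_T-S_t\mid\Fcal_t]=h_{T-t}(X_t)$. Hence, by stationarity,
\[
	\|S_T\|_2^2=2\int_0^T\Ee^\mu\big[g(X_t)(S_T-S_t)\big]\,\dup t=2\int_0^T\mu(g\,h_{T-t})\,\dup t\le2TH^2.
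\]
For integers $0\le n\le T$, consider the martingale $M_n:=\Ee^\mu[S_T\mid\Fcal_n]=S_n+h_{T-n}(X_n)$. If $n\le t\le n+1$, then
\[
	|S_t|\le|M_n|+R_n,\qquad R_n:=|h_{T-n}(X_n)|+\int_n^{n+1}|g(X_s)|\,\dup s,
\]
and $\|R_n\|_2\le2H$. There are at most $2T$ values of $n$. Doob's $L^2$ inequality and $\max_nR_n^2\le\sum_nR_n^2$ therefore yield
\[
	\Big\|\sup_{t\le T}|S_t|\Big\|_2\le2\|S_T\|_2+2H\sqrt{2T}\le4H\sqrt{2T}.\qedhere
\]
\end{proof}

The next lemma is the only place where \textbf{(H1)}--\textbf{(H3)} are used.

\begin{lemma}\label{lem-f}
In the setting of Theorem~\ref{thm-mean}, let $T\ge2$ and let $f:\real^d\to[0,1]$ satisfy $[f]_{\Lip}\le\sqrt d\,T^{1/p}$. Then
\[
	\Ee^\mu\Big[\sup_{0<t\le T}\frac tT\,|\mu_t(f)-\mu(f)|\Big]\les K_T\min\Big\{\mu(f),\sqrt{\mu(f)/T}\Big\}.
\]
\end{lemma}

\begin{proof}
The supremum is at most $\mu_T(f)+\mu(f)$, which has mean $2\mu(f)$. So we may assume $\mu(f)\ge1/T$. We apply Lemma~\ref{lem-doob} to $g:=f-\mu(f)$. Since $\|g\|_2\le\sqrt{\mu(f)}$, it suffices to show that $\|h_t\|_2\les K_T\sqrt{\mu(f)}$ for all $t$.

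Suppose that \textbf{(H2)} holds; by Cauchy--Schwarz, this includes the case \textbf{(H3)}. As for any strongly continuous semigroup, $h_t\in\mathscr D(\Lcal)$ and $\Lcal h_t=P_tg-g$. Also $\mu(h_t)=0$, so
\[
	\lambda\|h_t\|_2\le\|P_tg-g\|_2\le2\sqrt{\mu(f)}.
\]

Suppose that \textbf{(H1)} holds. Then
\[
	|P_sg(x)|\le[f]_{\Lip}\,\Wa_1(\delta_xP_s,\mu)\les T^{1/p}\eup^{-\lambda s}\big(|x|+\mu(|\cdot|)\big).
\]
Because $|P_sg|\le1$ and $q\ge1$, we get $\|P_sg\|_2^2\le\mu(|P_sg|)\les T^{1/p}\eup^{-\lambda s}$. Use this for $s\ge s_0:=\lambda^{-1}(1+1/p)\log T$, and use $\|P_sg\|_2\le\|g\|_2$ for $s<s_0$. This gives
\[
	\|h_t\|_2\le\int_0^\infty\|P_sg\|_2\,\dup s\les s_0\sqrt{\mu(f)}+T^{-1/2}\les\sqrt{\mu(f)}\,\log T.\qedhere
\]
\end{proof}

\subsection{An upper bound for $\Tcal_p$}

For $k\in\integer$, let $\Dcal_k$ be the partition of $\real^d$ into the cubes $3^k\big(z+[-\frac12,\frac12)^d\big)$, $z\in\integer^d$. Each $\Dcal_k$ refines $\Dcal_{k+1}$, and the central cubes $C_k:=3^k[-\frac12,\frac12)^d$ increase to $\real^d$. Let
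\[
	\Qcal:=\bigcup_{k\in\integer}\big(\Dcal_k\setminus\{C_k\}\big)
\]
be the family of all non-central cubes, and write $\side(Q)=3^k$ for $Q\in\Dcal_k$. The following lemma takes the place of \cite[Lemmas 5 and 6]{FG}. Its proof is the classical matching across scales, cf.\ \cite{BL,DSS,WB}.

\begin{lemma}\label{lem-transport}
For $p>0$ and all probability measures $\nu_0,\nu_1$ on $\real^d$,
\[
	\Tcal_p(\nu_0,\nu_1)\le(3\sqrt d)^p\sum_{Q\in\Qcal}\side(Q)^p\,|\nu_0(Q)-\nu_1(Q)|.
\]
\end{lemma}

\begin{proof}
Put $\Delta_k:=\sum_{Q\in\Dcal_k}(\nu_0(Q)-\nu_1(Q))_+=\sum_{Q\in\Dcal_k}(\nu_1(Q)-\nu_0(Q))_+$. The cube $C_k$ contributes to at most one of these two sums, so
\begin{equation}\label{Delta}
	\Delta_k\le\sum_{Q\in\Dcal_k\setminus\{C_k\}}|\nu_0(Q)-\nu_1(Q)|.
\end{equation}
In particular, $\Delta_k\le(\nu_0+\nu_1)(\real^d\setminus C_k)\to0$ as $k\to\infty$.

Fix $j\in\integer$. In steps $k=j,j+1,\dots$, match as much of the remaining mass as possible inside each $Q\in\Dcal_k$. Explicitly, let $\sigma_0,\sigma_1$ be the parts of $\nu_0,\nu_1$ not yet matched. For each $Q\in\Dcal_k$, add the measure $\sigma_0|_Q\otimes\sigma_1|_Q/\max\{\sigma_0(Q),\sigma_1(Q)\}$ to the transport plan (with $0/0:=0$), and subtract its marginals from $\sigma_0,\sigma_1$.

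After step $k$, one of $\sigma_0(Q),\sigma_1(Q)$ vanishes for each $Q\in\Dcal_k$. Their difference is still $\nu_0(Q)-\nu_1(Q)$, since no mass has yet been moved between different cubes of $\Dcal_k$. Thus $\sigma_0$ and $\sigma_1$ both have total mass $\Delta_k$. As $\Delta_k\to0$, the complete plan is a coupling of $\nu_0$ and $\nu_1$. Step $j$ moves mass at most $1$, step $k+1$ moves mass at most $\Delta_k$, and cubes in $\Dcal_k$ have diameter $3^k\sqrt d$. Hence
\[
	\Tcal_p(\nu_0,\nu_1)\le(3^j\sqrt d)^p+\sum_{k\ge j}(3^{k+1}\sqrt d)^p\Delta_k.
\]
Insert \eqref{Delta} and let $j\to-\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm-mean}}\label{sec-mean}

We first sum the bound of Lemma~\ref{lem-f} over the cubes. The reduction to a double series follows \cite{FG}, where that series is then estimated case by case.

\begin{lemma}\label{lem-sum}
Let $q>p>0$ and let $\nu$ be a probability measure with $\nu(|\cdot|^q)<\infty$. For $T\ge2$,
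\[
	\Sigma:=\sum_{Q\in\Qcal}\side(Q)^p\min\Big\{\nu(Q),\sqrt{\nu(Q)/T}\Big\}\les T^{-a}(\log T)^{m-1}.
\]
\end{lemma}

\begin{proof}
Each $Q\in\Qcal$ lies in exactly one shell $C_n\setminus C_{n-1}$, $n\in\integer$, and has side $3^{n-\ell}$ for some $\ell\ge1$. For given $n$ and $\ell$ there are at most $3^{d\ell}$ such cubes, and by Markov's inequality their total mass is $\les3^{-qn_+}$. By Cauchy--Schwarz, their contribution to $\Sigma$ is
\[
	\les3^{p(n-\ell)}\min\Big\{3^{-qn_+},\sqrt{3^{d\ell-qn_+}/T}\Big\}.
\]
For $n<0$ this expression is $3^{pn}$ times its value at $n=0$, so the negative $n$ only affect the constant. With $L:=\log T$, we obtain
\begin{equation}\label{integral}
\begin{split}
	\Sigma&\les\sum_{n,\ell\ge0}3^{-(q-p)n-p\ell}\min\Big\{1,\sqrt{3^{qn+d\ell}/T}\Big\}\\
	&\les\int_0^\infty\!\!\int_0^\infty\exp\Big(-\Big(1-\frac pq\Big)u-\frac pd\,v-\frac12(L-u-v)_+\Big)\,\dup u\,\dup v.
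\end{split}
\end{equation}
Indeed, the summand is the integrand at $(u,v)=(qn\log3,\,d\ell\log3)$, and the logarithm of the integrand is Lipschitz in $(u,v)$, uniformly in $L$.

Let $E_1,E_2,E_3$ be independent exponential random variables whose rates are the three numbers $1-p/q$, $p/d$, $1/2$ in \eqref{def-a}. Conditioning on $E_1,E_2$ shows that the integral in \eqref{integral} is a constant multiple of $\Pp(E_1+E_2+E_3>L)$. Write $E_1+E_2+E_3=G+U$, where $G$ is the sum of the $m$ variables of rate $a$. The other variables have larger rates, so $\Ee[\eup^{aU}]<\infty$. Since $G$ has a gamma distribution,
\[
	\Pp(G>x)=\eup^{-ax}\sum_{i=0}^{m-1}\frac{(ax)^i}{i!}\le\eup^{-ax}(1+L)^{m-1},\qquad0\le x\le L.
\]
The upper bound is trivially true for $x<0$ as well. Taking $x=L-U$, we conclude that
\[
	\Sigma\les\Pp(G>L-U)\le\eup^{-aL}(1+L)^{m-1}\,\Ee[\eup^{aU}]\les T^{-a}(\log T)^{m-1}.\qedhere
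\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mean}]
Let $\rho$ be the uniform distribution on $[0,\epsilon]^d$, where $\epsilon:=T^{-1/p}\le1$. For $Q\in\Qcal$, put $f_Q(x):=\rho(Q-x)\in[0,1]$. Translating a set by a distance $s$ along a coordinate axis changes its $\rho$-measure by at most $s/\epsilon$. Hence $[f_Q]_{\Lip}\le\sqrt d\,T^{1/p}$, and Lemma~\ref{lem-f} applies to $f_Q$.

Every probability measure $\sigma$ satisfies $(\sigma*\rho)(Q)=\sigma(f_Q)$ and $\Tcal_p(\sigma,\sigma*\rho)\le(\epsilon\sqrt d)^p=d^{p/2}/T$. By the triangle inequality for $\Wa_p$ and Lemma~\ref{lem-transport},
\[
	\Tcal_p(\mu_t,\mu)\les\frac1T+\Tcal_p(\mu_t*\rho,\mu*\rho)\les\frac1T+\sum_{Q\in\Qcal}\side(Q)^p\,|\mu_t(f_Q)-\mu(f_Q)|.
\]
Multiply by $t/T$, take the supremum over $0<t\le T$, and take expectations. (The supremum is measurable, since by lower semicontinuity it can be restricted to rational $t$.) With $\nu:=\mu*\rho$, Lemma~\ref{lem-f} gives
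\[
	\Ee^\mu\Big[\sup_{0<t\le T}\frac tT\,\Tcal_p(\mu_t,\mu)\Big]\les\frac1T+K_T\sum_{Q\in\Qcal}\side(Q)^p\min\Big\{\nu(Q),\sqrt{\nu(Q)/T}\Big\}.
\]
The moment $\nu(|\cdot|^q)\le\mu\big((|\cdot|+\sqrt d)^q\big)$ is bounded uniformly in $T$. By Lemma~\ref{lem-sum}, the right-hand side is therefore $\les r(T)$.
\end{proof}

\section{Proof of Theorem \ref{thm-as}}\label{sec-as}

For $k\ge2$, let $A_k:=\sup_{2^{k-1}\le t\le2^k}\Tcal_p(\mu_t,\mu)$. By \eqref{main} with $T=2^k$, we have $\Ee^\mu[A_k]\les r(2^k)$. Thus
\[
	\Ee^\mu\bigg[\sum_{k\ge2}\frac{A_k}{r(2^k)\,k^\eta}\bigg]\les\sum_{k\ge2}k^{-\eta}<\infty,
\]
and so $A_k/(r(2^k)k^\eta)\to0$ almost surely. For $2^{k-1}\le T\le2^k$ we have $\Tcal_p(\mu_T,\mu)\le A_k$ and $r(2^k)k^\eta\le c\,r(T)(\log T)^\eta$, with $c$ independent of $k$ and $T$. The theorem follows.\qed

\section{Comparison of the rates and an example}\label{sec-ex}

\subsection{Proof of Corollary \ref{cor}}

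Note that $\zeta>1$ and $a=\min\{1/2,\,1/\zeta\}$. Passing from $a$ to a strictly smaller exponent absorbs any power of $\log T$.
\begin{enumerate}[(i)]
\item Since $1/a=\max\{2,\zeta\}<2\zeta+1/p$, we have $p/(2\zeta p+1)<a$.
\item The exponent equals $\min\{1/2,\,2/(3\zeta)\}$. If $\zeta>4/3$, it is smaller than $a$. If $\zeta\le4/3$, it equals $a=1/2$, and $m=1$.
\item The exponent equals $a$, and $\gamma q=p$ means that $1-p/q=\min\{p/d,\,1/2\}$. If $m=2$, at least one of the equalities $\gamma q=p$ and $p=d/2$ holds. If $m=3$, both hold. So $m-1$ never exceeds the stated power of $\log T$.
\item Since $\theta<1$ and $p/(2(p+d))<\min\{p/d,\,1/2\}$, we have $b<a$.
\end{enumerate}
Now (i)--(iii) follow from Theorem~\ref{thm-mean}, and (iv) follows from Theorem~\ref{thm-as}.\qed

\subsection{Underdamped Langevin dynamics}

The motivating example of \cite{SWWZ} is the process $X_t=(Y_t,Z_t)\in\real^n\times\real^n$ that solves
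\[
	\dup Y_t=Z_t\,\dup t,\qquad\dup Z_t=-\big(Z_t+\nabla V(Y_t)\big)\,\dup t+\sqrt2\,\dup W_t,
\]
where $W$ is a Brownian motion. Take $V(y)=\psi(y)+(1+c|y|^2)^\beta$ with $\psi\in C_b^2(\real^n)$, $c>0$ and $\beta>1/2$. It is shown in \cite[Section 5.2]{SWWZ}, using \cite[Theorem 1]{CLW}, that \textbf{(H2)} holds and that $\mu$ has moments of all orders. Choosing $q$ large, we see that Theorems~\ref{thm-mean} and~\ref{thm-as} hold with
\[
	r(T)=\begin{cases}T^{-1/2}&\text{if }p>n,\\ T^{-1/2}\log T&\text{if }p=n,\\ T^{-p/(2n)}&\text{if }p<n.\end{cases}
\]
The exponents obtained in \cite{SWWZ} are $\min\{1/2,\,p/(3n)\}$ in the mean and $p/(2p+4n)$ almost surely. In this example the variance decays exponentially along the semigroup, so the bound on $\Ee^\mu[\Tcal_p(\mu_T,\mu)]$ also follows from \cite[Proposition 2.4]{PP}.

\end{document}
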